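# Quantum link invariants of every type and colour as intersection numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bigelow expressed the link invariant of the vector representation of $\mathfrak{sl}_{N+1}$ as an intersection pairing in a configuration space. We extend his theorem to every semisimple Lie algebra and every colouring by finite-dimensional irreducible representations. We also show that each of these invariants is, up to an explicit factor, the twisted intersection number of two embedded Lagrangian balls, each a product of disjoint plane arcs. For knots the balls meet in finitely many points. For links the count is a convergent series in $q$.

## 1. Introduction

**Previous results.** Following Lawrence [La], Bigelow [B1, B3] wrote the $\mathfrak{sl}_{N+1}$ specialization of the HOMFLY polynomial of a plat closure as a pairing $\langle S,\beta T\rangle$ between a ball and a compact cycle. His proof uses the skein relation. The strongest extensions known to me are these.

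- For $\mathfrak{sl}_2$ and all colours, there are Anghel's intersection models [A1, A2], including one with two Lagrangians in a symmetric power of a surface [A3]. See also Martel and Willetts [MW].
- Anghel and Lee [AL] treat the uncoloured HOMFLY-PT polynomial. Wedrich [W] and Higgins [H] treat exterior powers for rational tangles and links.
- Aganagic [Ag] describes a Floer-theoretic model for minuscule colours. It is developed in detail for $\mathfrak{sl}_2$ and $\mathfrak{gl}_{1|1}$ in [ALR].
- In every type, quantum groups and their braid representations have been realized in twisted homology [SV, BFS, BM]. Bigelow and Martel [BM] leave the relation with knot theory for later work.

**New results.** Theorem A extends Bigelow's formula to all semisimple $\mathfrak g$ and all colourings. Theorem B, in the same generality, replaces both cycles by single explicit embedded balls. To my knowledge, neither kind of formula was known for arbitrary links and colours in any simple type of rank greater than one. Proposition 8 shows that Bigelow's compact cycle cannot in general remain a torus.

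The main difficulty is that configuration spaces see Verma modules and their duals, rather than finite-dimensional modules. Several known ideas enter the proof: Bigelow's compression argument [B2], nonresonance for local systems, the passage from Verma modules to their quotients along a long knot (as in [MW]), and Rozansky's use of infinite twists as projectors [Ro].

## 2. Statement of the theorems

### 2.1. Notation

Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$, and let $Q_+=\sum\mathbb N\alpha_i$. Short roots have $(\alpha,\alpha)=2$. Put $q_\alpha=q^{(\alpha,\alpha)/2}$ and $q_i=q_{\alpha_i}$. We work over $k=\mathbb Q(q^{1/d})$, where $d$ clears the denominators of the form on weights. Limits and infinite sums are taken in $\mathbb Q((q^{1/d}))$.

Put $\omega(\mu)=(\mu,\mu+2\rho)$. Then $\omega(-\alpha_i)=0$, and $\omega(\gamma)$ is a positive integer for $0\ne\gamma\in Q_+$.

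For a dominant weight $\lambda$, let $V_\lambda$ be the simple $U_q(\mathfrak g)$-module with highest vector $v_\lambda$. Put $\lambda^*=-w_0\lambda$ and
$$
\{\lambda\}!=\prod_{\alpha>0}\prod_{s=1}^{\langle\lambda,\alpha^\vee\rangle}(q_\alpha^s-q_\alpha^{-s}),\qquad
[\lambda]!=\prod_{\alpha>0}\prod_{s=1}^{\langle\lambda,\alpha^\vee\rangle}\frac{q_\alpha^s-q_\alpha^{-s}}{q_\alpha-q_\alpha^{-1}}.
$$
These products, $\omega(\lambda)$ and $(\lambda,2\rho)$ are unchanged by $\lambda\mapsto\lambda^*$.

A word $\mathbf i=(i_1,\dots,i_m)$ has *content* $\sum\alpha_{i_r}$, and we write $F_{\mathbf i}=F_{i_m}\cdots F_{i_1}$. Fix a reduced expression $w_0=s_{j_\ell}\cdots s_{j_1}$ and put $a_r=\langle s_{j_{r-1}}\cdots s_{j_1}\lambda,\alpha_{j_r}^\vee\rangle$. The *extremal word* $\mathbf w(\lambda)$ consists of $a_1$ letters $j_1$, then $a_2$ letters $j_2$, and so on. It has content $\lambda+\lambda^*$. Let $m_\lambda$ be its length. The vector
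$$v_\lambda^-=F_{\mathbf w(\lambda)}v_\lambda/[\lambda]!$$
is a lowest weight vector of $V_\lambda$.

Let $J(L)$ be the Reshetikhin–Turaev invariant [RT] of a coloured framed oriented link. The unknot has value $\dim_qV_\lambda=\operatorname{tr}K_{2\rho}$. We use blackboard framings. Adding one to the framing of a component of colour $\lambda$ multiplies $J$ by $q^{\omega(\lambda)}$.

### 2.2. Configurations and diagrams

Fix real punctures $p_1<\dots<p_r$ in $\mathbb C$, with integral weights $\mu_1,\dots,\mu_r$. For $\nu=\sum\nu_i\alpha_i\in Q_+$, let $C=C_\nu$ be the space of $m=\sum\nu_i$ distinct *mobile points* in the punctured plane, of which $\nu_i$ have colour $i$. Points of one colour are indistinguishable. A mobile point of colour $i$ has weight $-\alpha_i$.

Define a rank one local system $\mathcal L_0$ as follows. Its fibre is $k$ at *generic* configurations, those in which all points, including punctures, have distinct real parts. When points of weights $a,b$ exchange their left-to-right order, parallel transport multiplies by $q^{(a,b)}$ if the exchange is counterclockwise and by $q^{-(a,b)}$ otherwise. In a counterclockwise exchange, the point moving to the right passes below.

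The same rule applies when punctures move. Represent a braid $\beta$, read upwards, by a smooth compactly supported isotopy of the plane. The generators $\sigma_j$ are counterclockwise half twists. Transport along the isotopy lifts its final diffeomorphism to $\mathcal L_0$. We write $\beta$ for this lifted map.

A *diagram* is a finite family of disjoint oriented open arcs in the punctured plane, with a generic *base configuration* of coloured points on them. Sliding the points along their arcs sweeps out an embedded Lagrangian open $m$-ball $A\subset C$. Let $s_A$ be the flat section of $\mathcal L_0|_A$ equal to $1$ at the base configuration. For diagrams with transverse arcs, put
$$
\langle B,A\rangle=\sum_{\mathbf z\in A\cap B}\epsilon(\mathbf z)\,\frac{s_A(\mathbf z)}{s_B(\mathbf z)}.\tag{1}
$$
Here $\epsilon(\mathbf z)$ is the product of the $m$ planar intersection signs, with the arc of $A$ taken first. Every term is a signed power of $q^{1/d}$. The ball $\beta A$ carries the transported section.

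Homology has coefficients in $\mathcal L=\mathcal L_0\otimes\mathrm{sgn}$, where $\mathrm{sgn}$ is the sign of the permutation of the mobile points. This twist cancels the sign from reordering a product of arcs. With a fixed orientation convention, (1) computes the intersection pairing between cycles in $\mathcal L$ and locally finite cycles in $\mathcal L^{-1}$. Diagrams and cycles can be *juxtaposed* by placing them in disjoint vertical strips.

In a coloured link diagram, an upward strand of colour $\lambda$ is given weight $\lambda$, and a downward strand is given weight $\lambda^*$.

### 2.3. Plat closures

Take two punctures of weights $\lambda,\lambda^*$, and let $\nu=\lambda+\lambda^*$. For a word $\mathbf i$ of content $\nu$, let $\Delta_{\mathbf i}$ be the segment between the punctures, oriented leftwards and carrying points coloured by $\mathbf i$ from left to right. Define
$$
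S_\lambda=\sum_{\mathbf i}b_{\mathbf i}\Delta_{\mathbf i},\qquad\text{where }F_{\mathbf i}v_\lambda=b_{\mathbf i}v_\lambda^-.
$$

Let the *barcode* $Z_\lambda$ consist of $m_\lambda$ upward vertical lines between the punctures. Each carries one point, and the colours spell $\mathbf w(\lambda)$ from left to right.

For an open set $W$, let $C^W$ be the set of configurations with a mobile point in $W$. Take $W$ to be the exterior of a large disc. Lemma 3 shows that $H_m(C)\to H_m(C,C^W)$ is an isomorphism. Let $T_\lambda\in H_m(C)$ be the class whose image is $(\dim_qV_\lambda/[\lambda]!)\,Z_\lambda$.

**Theorem A.** *Let a coloured link $L$ be the plat closure of a braid $\beta$ on $2n$ strands, oriented up, down, up, down, … at both ends. Let the cups have colours $\lambda_1,\dots,\lambda_n$ and the caps have colours $\lambda'_1,\dots,\lambda'_n$. Then*
$$
J(L)=\big\langle S_{\lambda'_1}\times\dots\times S_{\lambda'_n},\ \beta(T_{\lambda_1}\times\dots\times T_{\lambda_n})\big\rangle .
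$$

### 2.4. Two balls

Let $p<p'$ be adjacent punctures of weights $\lambda,\lambda^*$. The following diagrams have one point on each arc.

The **lasso** $\Lambda_\lambda$ consists of $m_\lambda$ nested convex counterclockwise loops around $p$. They begin and end at $p'$, with distinct tangent directions there. Their colours spell $\mathbf w(\lambda)$ from the inside out. The base configuration is on the real axis to the left of $p$.

For the **spiral** $\Sigma_\lambda$, put the origin midway between $p$ and $p'$, and choose $r_0<r_1$ slightly larger than $|p|$. Take the part of $Z_\lambda$ in $|z|\le r_0$, with base configuration on the real axis. Prolong both ends of each chord radially to $|z|=r_1$. Then apply the map $z\mapsto e^{-if(|z|)}z$ of the open disc $|z|<r_1$. Here $f$ vanishes on $[0,r_0]$ and increases to infinity on $[r_0,r_1)$.

Let $\beta$ be a braid on $2n+1$ strands, oriented up, down, …, up at both ends. Join positions $(1,2),\dots,(2n-1,2n)$ by cups at the bottom, and positions $(2,3),\dots,(2n,2n+1)$ by caps at the top. The resulting tangle has one long component and possibly some closed ones. Let $L$ be its closure.

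Every oriented link arises in this way. Cut one component open, pull the maxima up and the minima down, and move the free ends to the sides. Then insert a half twist next to each wrongly oriented cup or cap.

Colour $L$, and let $\lambda_j$ be the colour of the $j$th cup. Let $Y$ be the diagram with a lasso at each cap. Let $X$ have a spiral at one cup of each closed component of the tangle, and a lasso at every other cup.

**Theorem B.** *Choose the isotopy representing $\beta$ so that the arcs of $Y$ and $\beta X$ are transverse. Then the sum (1) for $\langle Y,\beta X\rangle$ converges, and it is finite if $L$ is a knot. Moreover,*
$$
\langle Y,\beta X\rangle=\Big(\prod_{j=1}^n[\lambda_j]!\,\{\lambda_j\}!\Big)\,\frac{J(L)}{\prod_K\dim_qV_K},
$$
*where $K$ runs over the components of $L$ and $V_K$ is the colour of $K$.*

For example, take the vector representation of $\mathfrak{sl}_2$, with $n=1$ and $\beta=1$. The two loops meet twice, and both sides equal $q-q^{-1}$.

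## 3. Algebraic preliminaries

We use the conventions
$$
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\quad
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\quad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,
$$
where $K_i$ acts on weight $\mu$ by $q^{(\alpha_i,\mu)}$. The $E_i$ generate $U^+$ and the $F_i$ generate $U^-$. A vector is *singular* if all $E_i$ kill it. We use the following standard facts about category $\mathcal O$ with integral weights [CP, D, Lu].

**(Q1)** There is a natural braiding $c=\mathrm{flip}\circ q^{(\mathrm{wt},\mathrm{wt})}\circ\Theta$, where $\Theta=1+\sum_{\gamma>0}\Theta_\gamma$ and $\Theta_\gamma\in U^+_\gamma\otimes U^-_{-\gamma}$. It is the braiding that defines $J$.

**(Q2)** There is a natural automorphism $\theta$ that acts on singular vectors of weight $\mu$ by $q^{\omega(\mu)}$ and satisfies $\theta_{A\otimes B}=c^2(\theta_A\otimes\theta_B)$.

**(Q3)** The Verma module $M_\mu$ is free over $U^-$ on its top vector $v$. The dual Verma module $M_\mu^\vee$ is identified with the graded dual of $U^+$ by $\xi\mapsto(u\mapsto v^*(u\xi))$, where $v^*$ is the coefficient of the top vector. In these identifications the generators act by matrices of Laurent polynomials in the $q^{(\alpha_i,\mu)}$. The only singular vectors of $M_\mu^\vee$ are the multiples of $v$, so $\theta=q^{\omega(\mu)}$ on $M_\mu^\vee$. The canonical map $M_\mu\to M_\mu^\vee$ factors through the simple module as
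$$M_\mu\xrightarrow{\ \mathrm{pr}\ }V_\mu\xrightarrow{\ \mathrm{in}\ }M_\mu^\vee .$$

**(Q4)** The vector $v_\lambda^-$ is independent of the reduced expression. The $r$th block of $F_{\mathbf w(\lambda)}$ runs from the top to the bottom of an $\mathfrak{sl}_2$-string of highest weight $a_r$. The pairs $(a_r,q_{j_r})$ are the pairs $(\langle\lambda,\alpha^\vee\rangle,q_\alpha)$ for $\alpha>0$.

The reverse of $\mathbf w(\lambda)$ is the extremal word of $\lambda^*$ for the reversed reduced expression.

Put $e_i=(q_i-q_i^{-1})K_i^{-1}E_i$ and $e_{\mathbf j}=e_{j_1}\cdots e_{j_m}$ for a word $\mathbf j$. Then
$$
e_jF_i=q^{(\alpha_i,\alpha_j)}F_ie_j+\delta_{ij}(1-K_j^{-2}).\tag{2}
$$
If $u$ is the top of an $\mathfrak{sl}_2$-string of highest weight $a$, then
$$
e_i^aF_i^{(a)}u=q_i^{-a}\prod_{s=1}^a(q_i^s-q_i^{-s})\,u,\qquad (F_iK_i)^au=q_i^aF_i^au.\tag{3}
$$
Since $\prod_r q_{j_r}^{a_r}=q^{(\lambda,2\rho)}$, the first identity gives
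$$
e_{\mathbf w(\lambda)}v_\lambda^-=q^{-(\lambda,2\rho)}\{\lambda\}!\,v_\lambda.\tag{4}
$$

Let $u\mapsto u'$ be the inverse antipode, so $F_i'=-F_iK_i$. Every functional $y_0$ on a module $N$ extends uniquely from $N\otimes v$ to a functional $y$ on $N\otimes M_\lambda$ that kills the images of all $F_i$. The extension is
$$
y(\xi\otimes uv)=y_0(u'\xi),\qquad u\in U^-.\tag{5}
$$

Identify $V_{\lambda^*}$ with $V_\lambda^*$ so that $v^-_{\lambda^*}(v_\lambda)=1$. We have the usual morphisms
$$\mathrm{ev}:V_{\lambda^*}\otimes V_\lambda\to k,\qquad \mathrm{coev}\in V_\lambda\otimes V_{\lambda^*},\qquad \widetilde{\mathrm{ev}}(x\otimes\xi)=\xi(K_{2\rho}x).$$
By (5), (Q4) and the second identity of (3),
$$
\mathrm{ev}(v_{\lambda^*}\otimes v_\lambda^-)=\kappa_\lambda,\qquad\text{where }\kappa_\lambda=(-1)^{m_\lambda}q^{(\lambda,2\rho)}.
$$
Thus the component of $\mathrm{coev}$ in $V_\lambda\otimes v_{\lambda^*}$ is $\kappa_\lambda^{-1}v_\lambda^-\otimes v_{\lambda^*}$.

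**Lemma 1.** *If $x\in V_\lambda\otimes M^\vee_{\lambda^*}$ has weight zero and $c^2x=q^{-2\omega(\lambda)}x$, then $x$ is a multiple of $\mathrm{coev}$.*

*Proof.* Assume $x\ne0$. By (Q2), $\theta$ fixes $x$, and hence fixes $U^+x$ pointwise. A vector of maximal weight $\gamma\in Q_+$ in $U^+x$ is singular, so $\omega(\gamma)=0$ and $\gamma=0$. Therefore $x$ is singular.

In any nonzero singular vector of $V_\lambda\otimes M^\vee_{\lambda^*}$, take a component whose second factor has maximal weight. By the formula for $\Delta E_i$, every $1\otimes E_i$ kills this component. By (Q3), it lies in $V_\lambda\otimes v$. So singular vectors are determined by their components in $V_\lambda\otimes v$. In weight zero that space is a line, and $\mathrm{coev}$ is singular. ∎

## 4. Two homological lemmas

The identity $2\sum_{s<t}(a_s,a_t)=\omega(\sum a_s)-\sum\omega(a_s)$ gives two rules.

**(R1)** Turning points of weights $a_s$ rigidly once counterclockwise has transport $q^{\omega(\sum a_s)-\sum\omega(a_s)}$.

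**(R2)** Turning mobile points of content $\gamma$ once counterclockwise around stationary points of total weight $\mu$ has transport $q^{\omega(\mu-\gamma)-\omega(\mu)}$.

Declare each puncture to be either *plain* or *dual*. Let $\Omega$ be the union of a high upper half-plane and a small punctured disc around each dual puncture. Put
$$\mathcal H=\bigoplus_\nu H_{m}(C_\nu,C_\nu^\Omega).$$
The summand $\nu$ has weight $\sum\mu_j-\nu$. We write $1$ for the class with no mobile points.

These groups do not depend on the height of the half-plane or on the sizes of the discs. Braids therefore act on them, permuting weights and types. Enlarging $\Omega$ gives a braid-equivariant map $\iota$ from the group with all punctures plain to the group with any given types.

A diagram defines a class in $\mathcal H$ if each arc carries one point and has both ends inside $\Omega$. A diagram defines a functional on $\mathcal H$ if its arcs are closed in the punctured plane and miss $\Omega$. Formula (1) computes the pairing of the two.

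We use two kinds of nests around a single puncture:

- $A_{\mathbf i}$ consists of nested $\cup$-shaped arcs that pass below the puncture and have vertical legs going up.
- $B_{\mathbf i}$ consists of nested $\cap$-shaped arcs that pass above the puncture, miss $\Omega$, and have vertical legs going down.

In both, the arcs run from left to right and carry one point each, based on the left legs. The colours spell $\mathbf i$ from the inside out.

**Lemma 2.** *For one plain puncture, the $A_{\mathbf i}$ form a basis of $\mathcal H$. For one dual puncture, a basis is given by families of parallel vertical arcs from the half-plane to the small disc, one family for each word. For several punctures, juxtaposition is an isomorphism $\bigotimes_j\mathcal H(p_j)\to\mathcal H$. The same holds when the $q^{(\alpha_i,\mu_j)}$ are replaced by independent invertible variables.*

*Proof.* For a plain puncture, let $\Gamma_j$ be the vertical ray going down from $p_j$. For a dual puncture, let $\Gamma_j$ be one $\cap$-shaped arc over its disc. Let $C_\Gamma$ be the set of configurations lying entirely on $\Gamma=\bigcup\Gamma_j$. It is a closed submanifold of codimension $m$. Its components are open balls, indexed by a word for each puncture.

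Given a compact subset of $C\setminus C_\Gamma$, there is a compact set in the punctured plane, disjoint from $\Gamma$, that contains a point of each of its configurations. This set can be pushed into $\Omega$ by an isotopy that fixes $\Gamma$ and the punctures and maps $\Omega$ into itself. Hence $H_*(C\setminus C_\Gamma,C^\Omega)=0$.

The exact sequence of the triple and the Thom isomorphism give, over any coefficient ring,
$$H_m(C,C^\Omega)\cong H_m(C,C\setminus C_\Gamma)\cong H_0(C_\Gamma).$$
Each juxtaposition of the listed diagrams meets $C_\Gamma$ transversely in exactly one point, which lies in the corresponding component. ∎

**Lemma 3.**

(a) *In the setting of §2.3, $H_*(C^W)=0$.*

(b) *For fixed $\nu$, the map $\iota$ is an isomorphism on the summand $\nu$ when all $\langle\mu_j,\alpha_i^\vee\rangle$ are sufficiently large.*

*Proof.* Suppose a space has a circle action whose orbits have monodromy different from $1$. Then its twisted homology over $k$ vanishes. Indeed, on each path component the action shows that multiplication by the monodromy is the identity on homology.

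(a) For $1\le s\le m$, let $O_s$ be the open set where the $s$ mobile points farthest from the centre lie in $W$ and are strictly farther out than all the others. These sets cover $C^W$. Rotating those $s$ points is a circle action on $O_s$, and it preserves the intersection with every $O_t$.

If the rotating points have content $\gamma$, the remaining points have total weight $\gamma$. By (R2) the monodromy is $q^{-\omega(\gamma)}\ne1$. So all intersections of the $O_s$ have zero homology, and Mayer–Vietoris proves (a).

(b) Add the small discs one at a time. When a disc $D$ around $p_j$ is added to $\Omega$, excision gives
$$H_*(C^{\Omega\cup D},C^\Omega)=H_*(C^D,C^D\cap C^\Omega).$$
Cover $C^D$ by the open sets where the $s$ points nearest to $p_j$ lie in $D$ and are strictly nearer than all the others. Rotating these points preserves the other sets of the cover and preserves $C^\Omega$. By (R2) the monodromy is $q^{(\gamma,\gamma)-2(\gamma,\mu_j+\rho)}$ for some $0<\gamma\le\nu$. This differs from $1$ for large $\mu_j$. As in (a), both $C^D$ and $C^D\cap C^\Omega$ have zero homology. ∎

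## 5. Comparison with the quantum group

Define an operator $F_i$ on $\mathcal H$ as follows. Add one point of colour $i$, moving from left to right on a large $\cup$-shaped arc that surrounds the punctures and the support of a given cycle. Base this point on the left leg.

This operator commutes with $\iota$. It also commutes with braids, since the arc can be taken outside the support of the isotopy. For juxtaposed classes,
$$
F_i(x\otimes y)=F_ix\otimes y+q^{-(\alpha_i,\mathrm{wt}\,x)}\,x\otimes F_iy.\tag{6}
$$
To see this, push the middle of the new arc up between the two strips until it enters $\Omega$, and cut it there. To reach the second piece, the new point passes below all of $x$ from left to right. This gives the stated factor.

For plain punctures, the next proposition is a form of known results [SV, BM]. We prove it in full because we need mixed types and exact normalizations.

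**Proposition 4.** *There are weight-preserving maps $\pi:\mathcal H(p)\to M_\mu$ for a plain puncture and $\pi:\mathcal H(p)\to M_\mu^\vee$ for a dual puncture, determined respectively by*
$$
\pi(A_{\mathbf i})=F_{\mathbf i}v,\qquad v^*(e_{\mathbf j}\,\pi\xi)=\langle B_{\mathbf j},\xi\rangle.\tag{7}
$$
*Their tensor products commute with the $F_i$ and take the braid action to the action defined by $c$. On a puncture that changes from plain to dual, $\pi\iota=\mathrm{in}\circ\mathrm{pr}\circ\pi$.*

*Proof.* **Step 1: plain punctures.** By (6), $\pi$ commutes with the $F_i$. A braid generator acts on two adjacent factors, so it suffices to treat two punctures.

By (6) and induction on the length of the first word, $\mathcal H(p_1)\otimes\mathcal H(p_2)$ is generated under the $F_i$ by the classes $1\otimes A_{\mathbf i}$. On such a class, the half twist moves the bare puncture below the whole nest. Hence
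$$\sigma(1\otimes A_{\mathbf i})=q^{(\mu_1,\mathrm{wt}A_{\mathbf i})}A_{\mathbf i}\otimes1 .$$
By (Q1), $c$ satisfies the same formula on $v\otimes F_{\mathbf i}v$. Thus $\pi\sigma=c\pi$.

**Step 2: the pairing of nests.** We claim that
$$
\langle B_{\mathbf j},A_{\mathbf i}\rangle=v^*(e_{\mathbf j}F_{\mathbf i}v).\tag{8}
$$
Draw the nests so that each arc of $B_{\mathbf j}$ crosses each leg of $A_{\mathbf i}$ once. At an intersection configuration, let $z$ be the point on the outermost arc of $B_{\mathbf j}$. It has colour $j=j_m$ and lies on the $r$th arc of $A_{\mathbf i}$, for some $r$ with $i_r=j$.

Follow a path in $A_{\mathbf i}$ from its base to the intersection, and then a path in $B_{\mathbf j}$ to its base. The exchanges involving $z$ are as follows.

- Relative to the point from the $s$th arc of $A_{\mathbf i}$, with $s>r$, the point $z$ starts on the right, ends on the left, and always passes above. This contributes $q^{(\alpha_j,\alpha_{i_s})}$.
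- The puncture and the points from the arcs $s<r$ have total weight $\eta_r=\mu-\sum_{s<r}\alpha_{i_s}$. If $z$ is on the left leg, it makes no net exchange with them, and its intersection sign is $+$. If $z$ is on the right leg, it circles them once counterclockwise, and its sign is $-$.

The other pairs of points give a term of the pairing of the smaller nests. Therefore
$$
\langle B_{\mathbf j},A_{\mathbf i}\rangle=\sum_{r:\,i_r=j}q^{\sum_{s>r}(\alpha_j,\alpha_{i_s})}\big(1-q^{-2(\alpha_j,\eta_r)}\big)\,\langle B_{\mathbf j'},A_{\mathbf i^{(r)}}\rangle,
$$
where $\mathbf j'$ omits the last letter and $\mathbf i^{(r)}$ omits the $r$th. By (2), the right side of (8) obeys the same recursion. This proves (8).

**Step 3: dual punctures.** The element $e_{\mathbf j}$ equals $E_{j_1}\cdots E_{j_m}$ multiplied on the left by a nonzero scalar and a monomial in the $K_i$. Both depend only on the content of $\mathbf j$. By (Q3), the second formula of (7) therefore defines $\pi\xi$, provided the numbers $\langle B_{\mathbf j},\xi\rangle$ satisfy the linear relations among the $E_{j_1}\cdots E_{j_m}$. By (8) they do so when $\xi$ is in the image of $\iota$, and then $\pi\iota=\mathrm{in}\circ\mathrm{pr}\circ\pi$.

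Fix a bound on $\nu$. For sufficiently dominant weights, $\iota$ is onto by Lemma 3(b). For those weights all assertions follow from Step 1, since $\mathrm{in}\circ\mathrm{pr}$ is a module map.

Now write the assertions in the bases of Lemma 2 and (Q3), dividing both $\sigma$ and $c$ by $q^{(\mu_1,\mu_2)}$. The existence of $\pi$, and then its two equivariance properties, become identities between Laurent polynomials over $k$ in the quantities $t_{ij}=q^{(\alpha_i,\mu_j)}$. On the homological side this is the last sentence of Lemma 2. On the algebraic side it follows from (Q1) and (Q3).

These identities hold for $t_{ij}=q_i^{n_{ij}}$ whenever all the integers $n_{ij}$ are large. Such values are Zariski dense, so the identities hold for all weights. ∎

## 6. Caps and cups

**Lemma 5 (caps).**

(a) *On two plain punctures of weights $\lambda,\lambda^*$, the functional $\langle S_\lambda,\cdot\rangle$ is a multiple of $\widetilde{\mathrm{ev}}\circ(\mathrm{pr}\otimes\mathrm{pr})\circ\pi$.*

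(b) *On a dual puncture of weight $\lambda^*$ followed by a plain puncture of weight $\lambda$, we have $\langle\Lambda_{\lambda^*},\cdot\rangle=y\circ\pi$. Here $y$ is a functional on $M^\vee_{\lambda^*}\otimes M_\lambda$ satisfying*
$$
y\circ(\mathrm{in}\otimes1)=\kappa_\lambda^{-1}\{\lambda\}!\ \mathrm{ev}\circ(1\otimes\mathrm{pr}).\tag{9}
$$

*Proof.* Both functionals come from bounded arcs, which miss a sufficiently large $\cup$. So they kill the images of all $F_i$. Since the second puncture is plain, (6) shows that any functional with this property is determined by its values on the classes $\xi\otimes1$.

(a) The nest $A_{\mathbf i}\otimes1$ meets $\Delta_{\mathbf j}$ only if $\mathbf i=\mathbf j$. It then meets it once, on the right legs, with sign $+$. On the way from the left legs to the right legs, each pair among the mobile points and the first puncture makes one net counterclockwise exchange. The exponent is $\frac12(\omega(-\lambda^*)-\omega(\lambda))=-(\lambda,2\rho)$. Hence
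$$\langle S_\lambda,A_{\mathbf i}\otimes1\rangle=q^{-(\lambda,2\rho)}b_{\mathbf i}.$$
On the other hand, $\widetilde{\mathrm{ev}}(F_{\mathbf i}v_\lambda\otimes v_{\lambda^*})$ is a fixed nonzero multiple of $b_{\mathbf i}$. This proves (a).

(b) Let $\xi$ be a basis element from Lemma 2. The lasso and the nest $B_{\mathbf w(\lambda^*)}$ can be drawn to coincide, with opposite orientations, from the base configuration through their crossings with $\xi$. By (7),
$$\langle\Lambda_{\lambda^*},\xi\otimes1\rangle=y_0(\pi\xi),\qquad y_0=(-1)^{m_\lambda}\,v^*\circ e_{\mathbf w(\lambda^*)}.$$
Extend $y_0$ to $y$ by (5). Then $y\circ\pi=\langle\Lambda_{\lambda^*},\cdot\rangle$ by the first paragraph.

By (4), $y_0(v^-_{\lambda^*})=\kappa_\lambda^{-1}\{\lambda\}!$, and $y_0$ vanishes on the other weight spaces of $V_{\lambda^*}$. So the two sides of (9) agree on $V_{\lambda^*}\otimes v$. Uniqueness in (5) gives (9). ∎

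Define the *truncated spiral* $\Sigma_\lambda^N$ by using $f_N=\min(f,2\pi N)$ in place of $f$, with $f_N=2\pi N$ outside the disc $|z|<r_1$. Continue the upper ends of the arcs up to the half-plane. Continue the lower ends around the right of the disc and then up to the half-plane. These continuations are independent of $N$. The diagram $\Sigma^N_\lambda$ defines a class in $\mathcal H$.

**Lemma 6 (cups).** *Take two punctures of weights $\lambda,\lambda^*$, the first plain.*

(a) *If the second is plain, then $(\mathrm{pr}\otimes\mathrm{pr})\pi T_\lambda$ is a multiple of $\mathrm{coev}$.*

(b) *If the second is dual, then $(\mathrm{pr}\otimes1)\pi\Lambda_\lambda=\kappa_\lambda[\lambda]!\ \mathrm{coev}$.*

(c) *If the second is dual, then $\pi\Sigma_\lambda^N\in M_\lambda\otimes V_{\lambda^*}$, and*
$$\lim_{N\to\infty}(\mathrm{pr}\otimes1)\pi\Sigma^N_\lambda=\frac{\kappa_\lambda[\lambda]!}{\dim_qV_\lambda}\ \mathrm{coev}.$$

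*Proof.* The classes $T_\lambda$ and $\Lambda_\lambda$ are supported in a disc below the half-plane. Represent $\sigma^2$ by an isotopy that turns this disc rigidly once. By (R1), both classes are multiplied by $q^{-2\omega(\lambda)}$. Proposition 4 and Lemma 1 show that their images are multiples of $\mathrm{coev}$. This proves (a).

For (b) it remains to find the multiple. By the proof of Lemma 2, the coefficients of the basis vectors $A_{\mathbf i}\otimes1$ in a class are found by intersecting it with configurations on the ray $\Gamma_1$. The diagrams $\Lambda_\lambda$ and $A_{\mathbf w(\lambda)}\otimes1$ can be drawn to coincide from the base configuration through this ray. So the component of $(\mathrm{pr}\otimes1)\pi\Lambda_\lambda$ in $V_\lambda\otimes v$ is $[\lambda]!\,v_\lambda^-\otimes v$. Comparison with the same component of $\mathrm{coev}$ gives (b).

(c) The class $\Sigma^N_\lambda$ is in the image of $\iota$, which proves the first assertion. The diagram $\Sigma^0_\lambda$ is a nest around the second puncture, with reversed orientations and with word the reverse of $\mathbf w(\lambda)$. By (Q4), its image in $V_\lambda\otimes V_{\lambda^*}$ is
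$$x=(-1)^{m_\lambda}[\lambda]!\ v_\lambda\otimes v^-_{\lambda^*}.$$

The diagrams $\Sigma^N_\lambda$ and $\sigma^{2N}\Sigma^0_\lambda$ have the same arcs. Comparing their sections at the base configuration by (R1) gives $\Sigma^N_\lambda=q^{2N\omega(\lambda)}\sigma^{2N}\Sigma^0_\lambda$. By (Q2), the image of $\Sigma^N_\lambda$ is therefore $\theta^Nx$.

On each nontrivial simple summand of $V_\lambda\otimes V_{\lambda^*}$, the map $\theta$ is a positive power of $q$. So $\theta^Nx$ converges to the projection of $x$ onto the trivial summand, which is $\widetilde{\mathrm{ev}}(x)\,\mathrm{coev}/\dim_qV_\lambda$. Finally, $\widetilde{\mathrm{ev}}(x)=\kappa_\lambda[\lambda]!$. ∎

## 7. Proofs of the theorems

Write $c_\beta$ for the map on tensor products defined by $\beta$ and the braiding $c$.

### Proof of Theorem A

Make all punctures plain. By Lemmas 5(a) and 6(a), $T_\lambda$ maps to $g_\lambda\,\mathrm{coev}$ and $S_\lambda$ acts as $h_\lambda\,\widetilde{\mathrm{ev}}$, for some scalars $g_\lambda,h_\lambda$. Since $S_\lambda$ misses $C^W$,
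$$
g_\lambda h_\lambda\dim_qV_\lambda=\langle S_\lambda,T_\lambda\rangle=\frac{\dim_qV_\lambda}{[\lambda]!}\,\langle S_\lambda,Z_\lambda\rangle .
$$
Now $\langle S_\lambda,Z_\lambda\rangle=b_{\mathbf w(\lambda)}=[\lambda]!$, so $g_\lambda h_\lambda=1$.

Each component of $L$ has as many cups as caps, so all these scalars cancel. By Proposition 4 and naturality of $c$, the pairing in the theorem equals
$$\widetilde{\mathrm{ev}}^{\otimes n}\big(c_\beta(\mathrm{coev}^{\otimes n})\big)=J(L).\qquad∎$$

### Proof of Theorem B

Make the upward strands plain and the downward strands dual. The lassos of $X$ end at dual punctures, and those of $Y$ end at plain punctures. Let $X_N$ be $X$ with each spiral truncated. Then $X_N$ defines a class in $\mathcal H$, and $Y$ defines a functional. By Proposition 4 and Lemma 5(b),
$$
\langle Y,\beta X_N\rangle=(v^*\otimes y_1\otimes\dots\otimes y_n)\,c_\beta\,(x_1\otimes\dots\otimes x_n\otimes v).\tag{10}
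$$
Here $x_j\in M_{\lambda_j}\otimes M^\vee_{\lambda_j^*}$ is the image of the $j$th cup diagram, and $y_j$ is the functional of the $j$th cap. By Lemma 6, the vector $\bar x_j=(\mathrm{pr}\otimes1)x_j$ lies in $V_{\lambda_j}\otimes V_{\lambda_j^*}$.

**Step 1: passing to simple modules.** By naturality of $c_\beta$, a module map can be slid along any strand.

Start at the top of the long component. The functional $v^*$ factors through $\mathrm{pr}$. Slide $\mathrm{pr}$ down its strand. If it reaches a cup, it turns $x_j$ into $(1\otimes\mathrm{in})\bar x_j$. Slide $\mathrm{in}$ up the other strand of that cup until it reaches a cap. By (9), that cap becomes a multiple of $\mathrm{ev}$, with $\mathrm{pr}$ on its other strand. Continue until $\mathrm{pr}$ reaches the bottom vector $v$. Every strand of the long component now carries a simple module.

On a closed component, start at the spiral cup. By Lemma 6(c), its vector already lies in the image of $1\otimes\mathrm{in}$. Slide $\mathrm{in}$ upwards and continue around the component as before. The process ends when $\mathrm{pr}$ reaches the first leg of the spiral cup, whose vector then becomes $\bar x_j$.

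Each component has as many cups as caps, so (10) equals
$$
\Big(\prod_j\kappa_{\lambda_j}^{-1}\{\lambda_j\}!\Big)\,(v^*\otimes\mathrm{ev}^{\otimes n})\,c_\beta\,(\bar x_1\otimes\dots\otimes\bar x_n\otimes v).
$$
The map $(1\otimes\mathrm{ev}^{\otimes n})\,c_\beta\,(\mathrm{coev}^{\otimes n}\otimes1)$ is the invariant of the tangle. It is the scalar $J(L)/\dim_qV$, where $V$ colours the long component. Lemma 6(b) and (c) now show that $\langle Y,\beta X_N\rangle$ converges to the right side of Theorem B.

If $L$ is a knot, then $X_N=X$. The arcs of $Y$ and $\beta X$ are transverse and end at different punctures, so they meet finitely often. This proves the theorem for knots.

**Step 2: convergence for links.** Put $Y'=\beta^{-1}Y$, with the transported section. It remains to show that the sum $\langle Y',X\rangle$ converges and equals $\lim_N\langle Y',X_N\rangle$.

Along a path, the signed number of exchanges of two points $z,w$ differs by at most one from the change in $\arg(z-w)/\pi$. This change is bounded when the points range over two fixed compact arcs that are disjoint except for common endpoints with distinct tangent directions. It is also bounded when one of the points is a puncture. So the sections of $Y'$, of the lassos, and of $\Sigma^0_\lambda$ below the half-plane are powers of $q$ with bounded exponents. At a nongeneric configuration we measure the exponent at a nearby generic one, which introduces only a bounded error.

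Consider one spiral, and let $\mathbf z\in\Sigma^N_\lambda$. Let $t(\mathbf z)$ be the largest value of $f_N(|z|)$ among its points. The configuration $\mathbf z$ is obtained from a point of $\Sigma^0_\lambda$ by the isotopy
$$z\longmapsto e^{-i\min(f_N(|z|),\,t)}z,\qquad 0\le t\le2\pi N.$$
This isotopy fixes the base configuration, so it transports the section of $\Sigma^0_\lambda$ to that of $\Sigma^N_\lambda$.

The time interval $[0,t(\mathbf z)]$ splits into at most $m_\lambda$ subintervals. On each, a fixed nonempty set of outermost points turns rigidly clockwise around the rest. If this set has content $\gamma$, the rest has total weight $\gamma$. By (R2), each full turn adds $\omega(\gamma)\ge1$ to the exponent. The incomplete turns contribute a bounded amount.

For $\mathbf z\in X_N$, let $t(\mathbf z)$ be the maximum over all the spirals. We have shown that the term of $\mathbf z$ in $\langle Y',X_N\rangle$ has exponent at least
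$$
t(\mathbf z)/2\pi-c_0,\tag{11}
$$
where $c_0$ is independent of $N$ and $\mathbf z$. The same bound holds for $X$, with $f$ in place of $f_N$, because each point of $X$ lies in $X_N$ for large $N$. We may perturb the parts of $X_N$ where $f_N>2\pi(N-1)$ slightly, to make them transverse to $Y'$. This changes exponents by a bounded amount.

By compactness and transversality, only finitely many points of $X\cap Y'$ have $t(\mathbf z)$ below a given bound. So (11) shows that $\langle Y',X\rangle$ converges. The sums for $X$ and $X_N$ have the same terms with $t(\mathbf z)\le2\pi(N-1)$. By (11), their difference tends to zero. ∎

## 8. Bigelow's theorem and the torus

Take $\mathfrak g=\mathfrak{sl}_{N+1}$ and the vector representation. The only word with $b_{\mathbf i}\neq0$ is $(1,\dots,N)$. Thus $S_\lambda$ is Bigelow's ball and $Z_\lambda$ is his barcode. Our local system is his, with his variable equal to our $q^{-2}$. The exchanges of punctures, together with the framing correction, give his factor $\rho_{\mathbf p}$.

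Bigelow's space is slightly larger than $C$, because points with orthogonal weights may collide. The proof of Lemma 3(a) applies to that space unchanged. He shows that his torus, relative to the boundary, is the barcode multiplied by the quantum integer $[N+1]$ and a monomial [B3, §6.3 of the arXiv version]. So $T_\lambda$ maps to the class of his torus, up to a signed monomial. Hence Theorem A specializes to his formula, up to the normalization of lifts and orientations.

For higher colours, no such torus need exist.

**Proposition 8.** *Let $\mathfrak g=\mathfrak{sl}_2$ and $\dim V_\lambda=m+1\ge3$. Let $C$ be as in §2.3. Every map $(S^1)^m\to C$ along which $\mathcal L$ is trivial represents zero in $H_m(C)$. In particular, no nonzero multiple of $T_\lambda$ is represented by a torus.*

*Proof.* The space $C$ is aspherical, and its fundamental group is torsion-free. If the class is nonzero, the map cannot factor up to homotopy through a torus of smaller dimension. So the image $G$ of its fundamental group is free abelian of rank $m$.

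After passing to finite index, $G$ lies in the kernel of the map of pure braid groups $PB_{m+2}\to PB_2$. This kernel meets the centre trivially. Hence $G$ embeds in the mapping class group of the sphere with $m+3$ punctures.

We use the structure of abelian subgroups of mapping class groups [BLM]. A finite index subgroup of $G$ lies in an abelian group generated by Dehn twists about disjoint essential curves and at most one pseudo-Anosov class on each complementary piece. That group has rank at most $m$. Since $G$ has rank $m\ge2$, the system of curves is nonempty, and $G$ contains a nonzero power of one of the twists.

Suppose the curve of this twist encloses $s$ mobile points. Compute the monodromy exponent of the twist by (R1).

- If the curve encloses no puncture, then $s\ge2$ and the exponent is $2s(s-1)$.
- If it encloses one puncture, then $1\le s\le m$ and the exponent is $2s(s-m-1)$.
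- If it encloses both punctures, then $s<m$. The corresponding element of $\pi_1C$ is the twist divided by the central full twist, and its exponent is $\omega((m-s)\alpha)$.

In every case the exponent is nonzero. This contradicts the triviality of $\mathcal L$ on $G$. Finally, $T_\lambda\ne0$ because $\langle S_\lambda,T_\lambda\rangle=\dim_qV_\lambda$. ∎
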